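\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{sectsty}
\subsectionfont{\mdseries\itshape}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\medskip\noindent\textit{#1.}\ }
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\RD}{\mathcal{R}}
\newcommand{\OL}{\breve{\Omega}}
\newcommand{\nb}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\be}{\mathbf{e}}
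\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\flr}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HdR}{H_{\mathrm{dR}}}
\newcommand{\HdRc}{H_{\mathrm{dR,c}}}

\begin{document}

\title{Irregular Hodge Filtration without a Global Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the irregular Hodge filtration, with its independence of the
compactification and its duality, from the connections $d+df$ to all integrable
connections on a smooth quasi-projective complex variety.
We prove that its spectral sequence degenerates at $E_1$ for every rank one
connection with unitary monodromy, and we identify the spectral sequence for all
other connections of rank one.
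\end{abstract}

\section*{Introduction}

\subsection*{The goal}

Let $U$ be a smooth connected quasi-projective variety of dimension $n$ over $\CC$,
and let $(E,\nb)$ be an algebraic vector bundle on $U$ with an integrable connection.
For $(E,\nb)=(\OO,d+df)$ with $f$ a regular function, Yu \cite{Y} constructed a
filtration $F^\lam$, $\lam\in\RR$, on $\HdR(U,\nb)$, extending Deligne's work on
curves \cite{DMR}. It is the image of a map
\begin{equation}\label{Eq:Image}
\HH^k\big(X,F^\lam(\nb)\big)\to\HdR^k(U,\nb),
\end{equation}
where $F^\lam(\nb)$ is a complex on a compactification $X$ of $U$.
The main theorems of \cite{Y} say that \eqref{Eq:Image} does not depend on $X$ and
that the filtration is compatible with Poincar\'e duality.
One says that the spectral sequence \textit{degenerates at $E_1$} if
\eqref{Eq:Image} is injective for all $k$ and $\lam$.
Yu proved this in special cases, including non-degenerate Laurent polynomials, and
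Esnault, Sabbah and Yu \cite{ESY} proved it for every $f$.
Other approaches are due to Kontsevich and M.~Saito (see the appendices of \cite{ESY},
and \cite{KKP}) and to Mochizuki \cite{M2}.
The theory has since been extended to coefficients in mixed Hodge modules
\cite{SY,S2} and to Deligne--Mumford stacks \cite{W1,W2}.

A general connection of rank one is given by a potential $f$ only locally.
The polar parts of the local potentials define a class in $H^1(X,\OO)$.
When this class is non-zero, the connection is not an exponential twist of a regular
one, and there is no map to the affine line along which to push forward and take a
Fourier transform. To our knowledge, no degeneration theorem was known for such
connections when $n>1$.

\medskip
In this paper we do without the function. We prove the following.
\begin{enumerate}
\item For \textit{every} integrable connection, of any rank, there are complexes
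$F^\lam(\nb)$, equal to those of \cite{Y} when $\nb=d+df$, such that \eqref{Eq:Image}
is independent of $X$ and the filtration is compatible with duality
(Thm.\ref{Thm:Indep} and Thm.\ref{Thm:Dual}).
\item The spectral sequence degenerates at $E_1$ for \textit{every rank one connection
with unitary monodromy}, whatever its singularities at infinity (Thm.\ref{Thm:Deg}).
\item Any rank one connection is uniquely the sum of a connection with unitary
monodromy and a logarithmic form $\eta$ with imaginary residues.
Its spectral sequences are isomorphic, page by page, to those of the linear
differential $\eta\wedge$ on the Kontsevich sheaves (Thm.\ref{Thm:Structure}).
Degeneration at $E_1$ holds if and only if adding $\eta$ does not change the
dimensions of the de Rham cohomology (Thm.\ref{Thm:Deg}).
\end{enumerate}
The last two statements remain true after tensoring with a regular connection of any
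rank with unitary monodromy.
The second becomes false if unitarity is dropped, or if arbitrary connections of rank
two are allowed. We do not treat coefficients in non-unitary variations of Hodge
structure, and for general $E$ our filtration is not claimed to agree with that of
\cite{S2}.

The degeneration comes from a closed chain of inequalities between dimensions.
Mixed Hodge theory along the pole divisor bounds the $E_1$-term by the cohomology of
$U$ relative to a fiber at infinity. This follows the idea of Kontsevich and Saito in
the exact case; see also \cite{QZ}.
The de Rham cohomology is the cohomology of the same pair, but with a different local
system. The key point is that the two have the same dimension: a gradient flow
localizes the cohomology on a closed set near which the two local systems agree.

\medskip
Our lattices with non-negative integral index are those of Esnault and Sabbah
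\cite{ES}. For regular connections, comparisons between $\nb+\eta$ and $\eta\wedge$ go
back to Green and Lazarsfeld \cite{GL} and Arapura \cite{A}.
Closed forms with higher order poles are studied by Kontsevich and Soibelman
\cite{KS}, and we use the principle, recalled there, that a generic phase admits no
gradient lines between critical points.
Forgetting the filtration in the third statement gives a version for closed forms of
the Barannikov--Kontsevich theorem \cite{S1}, which is close to the local theorem of
Mochizuki \cite{M3}.

\subsection*{The structure of the paper}

The filtration is constructed in \S\ref{Sect:Fil}, and its duality is proved in
\S\ref{Sect:Dual}. In \S\ref{Sect:Twist} we put twists of unitary connections in a
normal form and introduce their Kontsevich complexes.
The topological half of the argument is in \S\ref{Sect:Betti} and the Hodge theoretic
half is in \S\ref{Sect:Hodge}.
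They are combined in \S\ref{Sect:Deg}, which ends with examples.

\subsection*{Notations and conventions}

A \textit{compactification} is an open embedding $j:U\to X$ with $X$ smooth and
projective and $S=X\setminus U$ a simple normal crossing divisor.
Its components are $S_i$, and $S_I=\bigcap_{i\in I}S_i$, with $S_\emptyset=X$.
Following \cite{Y} we write $\OL^p=\Omega^p_X(\log S)$.
The stupid truncation of a complex $K$ is $K^{\geq p}$, and $h(K)$ is the total
dimension of its hypercohomology.
The letter $\eps$ denotes a sufficiently small positive number, and
\textit{imaginary} means purely imaginary.
From \S\ref{Sect:Twist} on we work in the analytic topology, which is harmless by GAGA.

\section{The irregular Hodge filtration of a connection}\label{Sect:Fil}

\subsection{Good compactifications and lattices}

At a point $x\in S$ take coordinates $x_1,\dots,x_n$ with $S=(x_1\cdots x_l)$, and put
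\[ R=\wh\OO_{X,x},\quad R'=R[x_1^{1/m},\dots,x_l^{1/m}],\quad
\wh E=j_*E\otimes R,\quad \wh E'=j_*E\otimes R'. \]
Let $\Gamma$ be the Galois group of $R'/R$.

\head{Definition}
The compactification is \textit{good} for $(E,\nb)$ if, for every $x\in S$ and some
$m$, the module $\wh E'$ is a direct sum of \textit{blocks}, each having a basis over
$R'[1/x_1\cdots x_l]$ in which
\begin{equation}\label{Eq:Block}
\nb=d+d\ph+\sum_{i=1}^l(a_i+N_i)\frac{dx_i}{x_i}.
\end{equation}
Here $a_i\in\CC$, the $N_i$ are commuting nilpotent constant matrices, and either
$\ph=0$, or $\ph$ is $x^{-s}$ times a unit of $R'$ with
$0\neq s\in\frac1m\ZZ_{\geq0}^l$. If $\ph=0$ we put $s=0$.
\medskip

Good compactifications exist by the theorem of Kedlaya \cite{K} and Mochizuki
\cite{M1}; see \cite[\S2]{ES}.
If one substitutes a unit times a monomial for each $x_i$, a block remains a block
after a change of basis which is invertible over the power series ring.
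In particular, a compactification dominating a good one is good.

Let $X$ be good and $\mu\in\RR$. To a basis vector $\be$ of a block attach the numbers
$w_i(\be)=\re a_i+\mu s_i$, and define valuations on $\wh E'$ by
\begin{equation}\label{Eq:Val}
\nu_{i,\mu}\Big(\sum c_\be\be\Big)=\min_\be\big(\ord_{x_i}c_\be+w_i(\be)\big).
\end{equation}

\begin{Lemma}\label{Lemma:Lattice}
On rational sections of $E$, the valuation $\nu_{i,\mu}$ depends only on $S_i$ and
$\mu$. The subsheaves
\[ E_\mu=\{\nu_{i,\mu}\geq0\text{ for all }i\},\qquad
E^>_\mu=\{\nu_{i,\mu}>0\text{ for all }i\} \]
of $j_*E$ are locally free of finite rank, and their completions at $x$ are defined in
$\wh E$ by the same inequalities.
\end{Lemma}

\pf
Fix $i$ and an algebraically closed field $k\supset R'/(x_i^{1/m})$.
Extend scalars to view $\wh E'$ as a differential module over $k((x_i^{1/m}))$ for
$x_i\partial_{x_i}$.
A horizontal map from a block with data $(\ph,a_i)$ to a block with data $(\ph',a_i')$
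vanishes unless $\ph-\ph'$ has no pole along $x_i$ and $a_i-a_i'\in\frac1m\ZZ$.
In that case $s_i=s_i'$, and the map is $x_i^{a_i-a_i'}$ times a matrix over
$k[[x_i^{1/m}]]$.
Hence $\nu_{i,\mu}$ is determined by this module in one variable, compatibly with
enlarging $k$ and $m$.

The module comes by extension of scalars from the completion $\CC(S_i)((x_i))$ of the
function field. So $\nu_{i,\mu}$ depends neither on the blocks nor on the point of
$S_i$ in a given Zariski coordinate chart, and it is invariant under $\Gamma$ and
$\operatorname{Aut}(k/\CC(S_i))$.
It is independent of the coordinates by the remark on substitutions.
As $S_i$ is irreducible, the first assertion follows.

By the invariance, the lattice $\{\nu_{i,\mu}\geq0\}$ over $k[[x_i]]$ descends to the
local ring of $X$ at the generic point of $S_i$. Thus $E_\mu$ is coherent and
reflexive. Its completion is determined in codimension one, and so it is as stated.
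The vectors $x^b\be$, with $b\in\{0,\frac1m,\dots,\frac{m-1}m\}^l$, form a basis of
$\wh E'$ over $R[1/x_1\cdots x_l]$ in which the valuations are still diagonal.
Therefore $E_\mu\otimes R$ is the module of $\Gamma$-invariants, hence a direct
summand, of
\begin{equation}\label{Eq:Summand}
\bigoplus_{b,\be}R(\flr{\Delta_{b,\be}})\,x^b\be,\qquad
\Delta_{b,\be}=\sum_i\big(b_i+w_i(\be)\big)S_i.
\end{equation}
So it is free. The same proof applies to $E_\mu^>$.
\qed

Both families increase with $\mu$ and have discrete jumps. We have
$E_{\mu+\eps}=E_\mu$ and $E^>_{\mu-\eps}=E^>_\mu$.

\subsection{The filtration on the de Rham complex}

By \eqref{Eq:Block} we have a complex
\[ C(\mu)=\big[E_\mu\xrightarrow{\nb}\OL^1\otimes E_{\mu+1}\to\cdots\to
\OL^n\otimes E_{\mu+n}\big], \]
and a similar complex $C^>(\mu)$ made of the lattices $E^>$.

\head{Definition}
The \textit{irregular Hodge filtration} of $(E,\nb)$ is
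$F^\lam(\nb)=C(-\lam)^{\geq\ceil\lam}$, and $F^\lam\HdR^k(U,\nb)$ is the image of
\eqref{Eq:Image}.
\medskip

If $\nb=d+df$ and $f$ extends to a morphism $X\to\mathbb P^1$ with pole divisor $P$,
then $E_\mu=\OO(\flr{\mu P})$ and we recover the definition in \cite{Y}.
The next statement is modelled on \cite[Prop.1.3]{Y} and \cite[Thm.1.3]{ES}.

\begin{Prop}\label{Prop:Qis}
For $\mu\leq\mu'$ the inclusions
$C(\mu)\subset C(\mu')\subset j_*(\Omega_U^\bullet\otimes E)$ and
$C^>(\mu)\subset C^>(\mu')$ are quasi-isomorphisms.
\end{Prop}

\pf
We may assume $\mu'\leq\mu+1$. The differential of $C(\mu')/C(\mu)$ is then
$\OO$-linear, so acyclicity can be checked over $R'$, block by block.
A block with $\ph=0$ contributes nothing.
On any other block, multiplication by $\ph$ shifts the index of the lattices by one,
and under these identifications the differential becomes $(d\ph/\ph)\wedge$.
This Koszul complex is exact, since $d\ph/\ph$ is part of a basis of
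$\OL^1\otimes R'$. The argument for $C^>$ is the same.

Let $E_\infty=\bigcup_\mu E_\mu$. It remains to show that $\OL^\bullet\otimes Q$ is
acyclic for $Q=E_\infty(D+S_i)/E_\infty(D)$, where $D\geq0$ is supported on $S$.
By Cartan's formula it suffices to see that the $\OO$-linear operator
$\nb_{x_i\partial_{x_i}}$ is bijective on $Q$.
A block with $s_i>0$ contributes nothing to $Q$.
On a block with $s_i=0$, filter by the powers $x_i^c$, $c\in\frac1m\ZZ$.
The operator acts on the graded pieces by $a_i+c+N_i$, and $\re a_i+c<0$.
\qed

\subsection{The independence of the compactification}

\begin{Lemma}\label{Lemma:Blowup}
Let $X$ be good, and let $\pi:X'\to X$ be the blowup along a smooth center contained in
$S$ and having normal crossings with $S$. Let $E'_\mu$ be the lattices on $X'$. Then
$\RD\pi_*(\OL^p_{X'}\otimes E'_\mu)=\OL^p_X\otimes E_\mu$ for all $p$ and $\mu$.
\end{Lemma}

\pf
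By flat base change we work over $R$. The center is defined by the $x_i$ with
$i\in I\cup J$, where $\emptyset\neq I\subset\{1,\dots,l\}$ and
$J\subset\{l+1,\dots,n\}$. Let $\Theta$ be the exceptional divisor and fix $i_0\in I$.
In the standard basis of $\OL^1_X$ replace $dx_k$, for $k\in J$, by
$dx_k-x_k\,dx_{i_0}/x_{i_0}$. The charts of the blowup show that in this basis
$\OL^1_{X'}=\OO^{n-|J|}\oplus\OO(\Theta)^{|J|}$.

The blocks pull back to blocks, whose numbers $a$ and $s$ along $\Theta$ are
$\sum_{i\in I}a_i$ and $\sum_{i\in I}s_i$. So the valuation along $\Theta$ is given by
the analogue of \eqref{Eq:Val}, using any extension of $\ord_\Theta$ to $R'$.
The minimum over all extensions is a $\Gamma$-invariant valuation on $\wh E'$.
By orthogonality of the characters of $\Gamma$ it is diagonal in the basis $x^b\be$,
with values $\sum_{i\in I}(b_i+w_i(\be))$.
Hence $E'_\mu$ is the direct summand of $\Gamma$-invariants in
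$\bigoplus\OO(\flr{\pi^*\Delta_{b,\be}})$, compatibly with \eqref{Eq:Summand}.

Now $\flr{\pi^*\Delta}=\pi^*\flr\Delta+c\Theta$ with $0\leq c<|I|$.
After tensoring with $\OL^p_{X'}$, the twists which occur are $\OO(c\Theta)$ with
$0\leq c<|I|+|J|$. For these one has $\RD\pi_*\OO(c\Theta)=\OO$.
\qed

\begin{Thm}\label{Thm:Indep}
For every integrable connection $(E,\nb)$ on $U$ and every $\lam\in\RR$, the space
$\HH^k(X,F^\lam(\nb))$ and its map to $\HdR^k(U,\nb)$ are independent of the good
compactification $X$.
\end{Thm}

\pf
We use weak factorization, as in \cite{Y}. Two good compactifications are dominated by
a third, so consider a morphism $\pi:X'\to X$ between good compactifications.
By \cite[Thm.0.3.1]{AKMW}, $X'$ and $X$ are joined by a chain of compactifications in
which each step is a blowup as in the lemma or the inverse of one, and each member maps
to $X'$ or to $X$. All members therefore map to $X$ and are good.
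By the lemma, the direct image on $X$ of $\OL^p\otimes E_\mu$ is the same subsheaf of
$j_*(\Omega_U^p\otimes E)$ for all of them, and the higher direct images vanish.
Thus $F^\lam_X(\nb)\to\RD\pi_*F^\lam_{X'}(\nb)$ is a quasi-isomorphism.
\qed

\section{The duality}\label{Sect:Dual}

\head{Definition}
Put $\HdRc^k(U,\nb)=\HH^k(X,C^>(\mu))$, which is independent of $\mu$ by
Prop.\ref{Prop:Qis}. It is filtered by the images of the hypercohomology of
$F_{\mathrm c}^\lam(\nb)=C^>(-\lam+\eps)^{\geq\ceil\lam}$.
\medskip

For $\nb=d+df$ this is again the definition in \cite{Y}.
Let $(E^\vee,\nb^\vee)$ denote the dual connection.

\begin{Thm}\label{Thm:Dual}
For every integrable connection there is a perfect pairing
\[ \HdR^k(U,\nb)\times\HdRc^{2n-k}(U,\nb^\vee)\to\CC, \]
under which the annihilator of $F^\lam$ is $F^{n-\lam+\eps}$.
In particular the filtered space $\HdRc$ is independent of $X$.
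\end{Thm}

\pf
Pair $\wh E'$ with its dual and apply the normalized trace from $R'$ to $R$.
The vectors $x^b\be$ and $x^{-b}\be^\vee$ are dual bases, and their valuations for the
parameters $\mu$ and $-\mu$ are opposite. Taking invariants in \eqref{Eq:Summand} gives
\[ \mathcal{H}om(E_\mu,\OO(-S))=(E^\vee)^>_{-\mu}. \]
Let $C$ be the complex $C(-\lam)$ of $E$, and $C'$ the complex $C^>(\lam-n)$ of
$E^\vee$. For $p+q\leq n$ the exterior product maps $C^p\otimes C'^q$ into
$\OL^{p+q}(-S)\subset\Omega_X^{p+q}$, and for $p+q=n$ it is a perfect pairing into
$\Omega^n_X$. We obtain a chain map $C\otimes_\CC C'\to\Omega_X^\bullet$.
The resulting pairings into $\HdR^{2n}(X)=\CC$ for different $\lam$ agree under the
inclusions of Prop.\ref{Prop:Qis}.

Serre duality and the five lemma show that $\HH^k(C)$ is dual to $\HH^{2n-k}(C')$, and
that $\HH^k(F^\lam(\nb))$ is dual to $\HH^{2n-k}(C'/C'^{>n-\lam})$.
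The annihilator of $F^\lam\HdR^k$ is therefore the image of
$\HH^{2n-k}(C'^{>n-\lam})$. Finally
$C'^{>n-\lam}=F_{\mathrm c}^{n-\lam+\eps}(\nb^\vee)$.
\qed

\section{Twists of unitary connections}\label{Sect:Twist}

\subsection{The normal form}

\head{Definition}
A connection is \textit{twisted unitary} if it is the tensor product of a regular
connection with unitary monodromy and an arbitrary integrable connection of rank one.
\medskip

A \textit{logarithmic form} will mean an element of $H^0(X,\OL^1)$; such a form is
closed. The \textit{residue} of a closed form along $S_i$ is $1/2\pi\sqrt{-1}$ times
its integral over a small loop around $S_i$.

\begin{Lemma}\label{Lemma:Normal}
A twisted unitary connection $(E,\nb)$ can be written uniquely as
\begin{equation}\label{Eq:Normal}
\nb=\nb_0+\om+\eta,
\end{equation}
where $\nb_0$ is regular with unitary monodromy, $\om$ is a closed algebraic form on
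$U$ with zero residues and imaginary periods, and $\eta$ is a logarithmic form with
imaginary residues. The monodromy of $\nb$ is unitary if and only if $\eta=0$.
\end{Lemma}

\pf
Let $L$ be a flat line bundle on $U$ and $\bar L$ an extension to $X$.
Since $c_1(L)=0$ in $H^2(U,\QQ)$, some $\bar L^{m}(D)$, with $m>0$ and $D$ supported on
$S$, lies in $\operatorname{Pic}^0(X)$. Its flat unitary connection induces a regular
connection with unitary monodromy on $L$.
Hence $\nb=\nb_0'+\gamma$, with $\nb_0'$ regular and unitary and $\gamma$ closed.

Hodge theory gives $H^1(U,\CC)=H^0(\OL^1)\oplus\overline{H^0(\Omega_X^1)}$, and hence
\[ H^1(U,\CC)=H^0(\OL^1)\oplus H^1(X,\sqrt{-1}\,\RR) \]
as real vector spaces. Thus $\gamma=\om+\eta'$, with $\om$ as required and $\eta'$
logarithmic. Applied to the class $\sqrt{-1}\operatorname{Im}[\eta']$, the same
decomposition yields a logarithmic form $\kappa$ with imaginary periods whose residues
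are the real parts of those of $\eta'$.
Take $\nb_0=\nb_0'+\kappa$ and $\eta=\eta'-\kappa$.

A logarithmic form with imaginary periods has real residues. If its residues are also
imaginary, it is holomorphic with imaginary periods, and so it is zero.
Taking determinants, we can apply this to the difference of two choices of $\nb_0$,
then to the difference of two choices of $\eta$, and to $\eta$ itself when $\nb$ has
unitary monodromy. This proves the remaining assertions.
\qed

From now on $(E,\nb)$ is twisted unitary and written as in \eqref{Eq:Normal}.
Near each point of $X$ the form $\om$ has a meromorphic primitive $\ph$, and the
fractional ideal $\OO+\OO\ph$ is globally defined.
Blowing up over $S$, we choose $X$ so that this ideal is invertible, say $\OO(P)$ with
$P=\sum e_iS_i$. We also write $P$ for the support.
Then $\ph$ is holomorphic outside $P$, and along $P$ the function $g=1/\ph$ is a local
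equation of $P$. Put
\[ \theta=dg/g,\qquad\text{so that}\quad\om=-\theta/g. \]
Near $P$ the form $\theta$ is part of a basis of $\OL^1$.
Another choice of $\ph$ multiplies $g$ by a unit congruent to $1$ modulo $g$, so
$\theta$ is well defined modulo $g\OL^1$.

This $X$ is good. Since the residues of $\eta$ are imaginary, $E_\mu$ is Deligne's
extension \cite{D1} of $(E,\nb_0)$ whose residue along $S_i$ has eigenvalues in
$[-\mu e_i,1-\mu e_i)$. In particular it does not depend on $\eta$.

\subsection{The Kontsevich complex}

Fix $\alpha\in[0,1)$ and put
\[ K_\alpha^p=\{y\in\OL^p\otimes E_\alpha\mid\om\wedge y\in\OL^{p+1}\otimes E_\alpha\}. \]
Near $P$ we have
$K_\alpha=\OL^\bullet\otimes E_{\alpha-1}+\theta\wedge(\OL^\bullet\otimes E_\alpha)$.
The operators $\nb_0$, $\om\wedge$ and $\eta\wedge$ preserve $K_\alpha$, anticommute
and have square zero. The next lemma is proved in \cite[\S1.4]{ESY} for $d+df$.

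\begin{Lemma}\label{Lemma:Kont}
For every integer $p$ the inclusion $(K_\alpha,\nb)^{\geq p}\to F^{p-\alpha}(\nb)$ is a
quasi-isomorphism.
\end{Lemma}

\pf
For $p\geq0$ the quotient $F^{p-\alpha}/F^{p+1-\alpha}$ is
\[ \OL^p\otimes E_\alpha\xrightarrow{\om}\OL^{p+1}\otimes(E_{\alpha+1}/E_\alpha)
\xrightarrow{\om}\OL^{p+2}\otimes(E_{\alpha+2}/E_{\alpha+1})\to\cdots. \]
By exactness of the Koszul complex of $\theta$, its only cohomology is $K_\alpha^p$ in
degree $p$. Use descending induction on $p$, and Prop.\ref{Prop:Qis} for $p<0$.
\qed

So the maps \eqref{Eq:Image} are all injective if and only if, for every $\alpha$, the
spectral sequence
\begin{equation}\label{Eq:SS}
E_1^{p,q}=H^q(X,K_\alpha^p)\Longrightarrow\HdR^{p+q}(U,\nb)
\end{equation}
degenerates at $E_1$.

\section{The Betti cohomology}\label{Sect:Betti}

\subsection{The fiber at infinity}

The class of $\om$ lies in $H^1(X,\sqrt{-1}\,\RR)$. Hence there are a holomorphic form
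$\xi$ on $X$ and a $C^\infty$ function $f:X\setminus P\to\CC$ with
\[ df=\om+\xi-\bar\xi. \]
Locally $f-\ph$ is smooth on $X$, so $f$ is proper. Moreover $d\re f=\re\om$.

A \textit{logarithmic vector field} will mean the real field $\zeta+\bar\zeta$ attached
to a $C^\infty$ section $\zeta$ of $T_X(-\log S)$. Its flow preserves $U$.
Near $P$ the form $df/f=-\theta+d\log(1+g(f-\ph))$ takes smooth values on such fields,
and along $P$ it agrees with $-\theta$.
So near $P$ there are logarithmic vector fields on which $df/f$ takes the values $1$
and $\sqrt{-1}$. Their flows show that $f:U\to\CC$ is a locally trivial fibration over
$\{|z|>r\}$ for large $r$. Put
\[ U^-=\{y\in U\mid\re f(y)<-r\}. \]
If $P=0$, then $\om=0$ and $U^-$ is empty.

Let $\wt X$ be the real oriented blowup of $X$ along the components of $S$, and let
$\wt\CC$ be $\CC$ with a circle added at infinity. Then $f$ extends continuously to
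$\wt f:\wt X\to\wt\CC$. A local system $\LL$ on $U$ extends to $\wt X$, and the
extension is its derived direct image. Therefore $\cG=\RD\wt f_*\LL$ is the derived
direct image of its restriction to $\CC$, and its cohomology sheaves are locally
constant on $\{r<|z|\leq\infty\}$, with stalks $H^k(U^-,\LL)$.

For $v>0$ let $\Lambda_v$ be the local system on $X\setminus P$ spanned by $e^{-v\ph}$.

\begin{Lemma}\label{Lemma:Betti}
Let $\nb'$ be a regular connection on $U$, with local system of flat sections $\LL$.
For $v>0$ we have $\HdR^k(U,\nb'+v\om)\cong H^k(U,U^-;\LL\otimes\Lambda_v)$.
\end{Lemma}

\pf
The connection $\nb'+v\om$ has a good lattice on $X$.
By \cite[\S4]{H}, its de Rham cohomology is the cohomology of $\wt X$ with values in
the sheaf of flat sections of moderate growth.
The function $e^{-v\ph}$ has moderate growth near a point over $P$ exactly when
$\re(\ph/|\ph|)>0$ at that point, and there is no condition elsewhere.
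We thus obtain the cohomology of $\LL\otimes\Lambda_v$ on $\wt X$ relative to the
preimage of the closed left half of the circle at infinity.
By the local constancy just noted, this half circle can be replaced by the half plane
$\re z<-r$.
\qed

\subsection{The change of local system}

Let $Z\subset X\setminus P$ be the zero locus of $\om$ as a section of $\OL^1$.
It is compact, because $\om=-\theta/g$ near $P$.
We take $r>\max_Z|f|$.
At a point of $Z$, the pullback of $\om$ to the stratum of $(X,S)$ through that point
vanishes. Hence the local primitives $\ph$ are locally constant on $Z$.
Those which vanish on $Z$ glue to a primitive $\ph_Z$ of $\om$ on a neighborhood of
$Z$. In particular \textit{$\Lambda_v$ is trivial on $Z$}.

\begin{Prop}\label{Prop:Flow}
Let $\Lambda$ be a local system of rank one on $X\setminus P$ which is trivial on $Z$.
Then for every local system $\LL$ on $U$,
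\[ H^k(U,U^-;\LL\otimes\Lambda)\cong H^k(U,U^-;\LL). \]
\end{Prop}

\pf
Choose an open neighborhood $V\subset X\setminus P$ of $Z$ on which $\ph_Z$ is defined
and $\Lambda$ has a nowhere vanishing section $\psi$. We may assume that every
component of $V$ meets $Z$.

Fix a Hermitian metric on $T_X(-\log S)$, let $\om^\sharp$ be the vector dual to $\om$,
and put
\[ \zeta=\frac{\om^\sharp}{1+|\om|^2},\qquad
\rho=\om(\zeta)=\frac{|\om|^2}{1+|\om|^2}. \]
Near $P$ we have $\zeta=-g\theta^\sharp/(|g|^2+|\theta|^2)$. So $\zeta$ and $\rho$ are
smooth on $X$, with $\zeta=0$ and $\rho=1$ on $P$. The zero set of $\rho$ is $Z$.

The integrals of $\om$ along paths in $X\setminus P$ with both ends in $Z$ form a
countable set. Choose $c\in\CC$ with $\re c>0$ such that no non-zero element of this
set lies in $c\,\RR$. Let $\Phi_\tau$ be the flow on $X$ of the logarithmic vector
field attached to $-c\zeta$. Call $\int\rho\,d\tau$ the \textit{energy} of a piece of
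orbit. Along a piece of orbit in $X\setminus P$ of energy $e$, the integral of $\om$ is
$-ce$, and $\re f$ decreases by $e\re c$.

The derivative of $\rho$ along the flow is bounded. So $\rho\to0$ along a half orbit of
finite energy, that is, the half orbit approaches $Z$.
We claim that \textit{a full orbit of finite energy $e$ is a point of $Z$}.
Such an orbit avoids $P$. Take its piece for $|\tau|\leq\tau_1$ with $\tau_1$ large,
and join both ends to $Z$ by paths in $V$.
As $\om=d\ph_Z$ on $V$, the integral of $\om$ along the resulting path is independent
of $\tau_1$, and it tends to $-ce$. By the choice of $c$ we get $e=0$, as claimed.

Let $\Sigma\subset X\setminus P$ be the set of points whose forward orbit has finite
energy. Since $\rho$ is bounded away from zero on $\{\re f<-r\}$, the complement of
$\Sigma$ in $X\setminus P$ is the increasing union of the open sets
$\Phi_{-\tau}\{\re f<-r\}$. In particular $\Sigma$ is closed.
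The flow shows that each inclusion $U^-\subset\Phi_{-\tau}(U^-)$ is a homotopy
equivalence. Hence
\[ H^k(U,U^-;\LL\otimes\Lambda)=H^k_{\Sigma\cap U}(U,\LL\otimes\Lambda). \]
By excision it suffices to trivialize $\Lambda$ on a neighborhood of $\Sigma$.

Every $y\in\Sigma$ has a neighborhood $W$ in $\Sigma$ such that
$\Phi_\tau(W)\subset V$ for all $\tau$ beyond some $\tau_0$.
Otherwise there are $y_k\to y$ in $\Sigma$ and $\tau_k\to\infty$ such that
$\Phi_{\tau_k}(y_k)$ converges to a point $y'\in X\setminus V$.
The energy of the forward orbit of $y_k$ is at most $(\re f(y_k)+r)/\re c$, which is
bounded in $k$. So the full orbit of $y'$ has finite energy, contrary to the claim.

Now transport $\psi$ backwards along the orbits of the points of $\Sigma$.
On $W$ the result is the transport of $\psi$ for the fixed time $\tau_0$, and so it is
continuous. We obtain a nowhere vanishing section of $\Lambda|_\Sigma$, and a section
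over a closed set extends to a neighborhood.
\qed

\section{The Hodge theory along the pole divisor}\label{Sect:Hodge}

\subsection{A criterion for strictness}

We need unipotent extensions of unitary local systems which need not underlie
variations of mixed Hodge structure. For this reason we construct a filtration opposite
to the Hodge filtration directly.

Let $\MM$ be a local system on the intersection of $U$ with a neighborhood of $S_I$.
Suppose it has a finite increasing filtration $G$ with unitary graded pieces.
Let $M$ be its Deligne extension with residue eigenvalues in $[0,1)$.
Let $M_I$ be the largest quotient of $M\otimes\OO_{S_I}$ on which the residues along
$S_i$, $i\in I$, are nilpotent. The quotient complex
\[ \DR_I(\MM)=\OL_X^\bullet\otimes M_I \]
of $\OL^\bullet\otimes M$ is an exact functor of $\MM$.
It represents $(\RD j_*\MM)|_{S_I}$ through the natural quasi-isomorphisms
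\[ \DR_I(\MM)\leftarrow(\OL^\bullet\otimes M)|_{S_I}\to
j_*(\mathcal C^\bullet_U\otimes\MM)|_{S_I}, \]
where $\mathcal C_U^\bullet$ denotes the $C^\infty$ forms and the restrictions are those
of sheaves of vector spaces. Indeed, at each point all three complexes compute the
Koszul cohomology of the residues on their common generalized kernel; see
\cite[II.3]{D1}.
The opposite complex structure on $X$ gives a second representative
$\overline{\DR}_I(\MM)$, made of antiholomorphic forms.

\begin{Prop}\label{Prop:Strict}
Let $I$ run over all subsets, or over all non-empty subsets, of the set of components of
$P$. Let $(\MM_I,G)$ be filtered local systems as above, with compatible filtered maps
$\MM_I\to\MM_{I'}$ for $I\subset I'$.
Suppose the complexes $\DR_I(\MM_I)$ have finite filtrations $F$, preserved by these
maps, such that $F^p$ induces the truncation in degrees $\geq p-k$ on
$\DR_I(\Gr^G_k\MM_I)$.
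Then for the total complex $\cT$ of this diagram, the maps
$\HH^i(F^p\cT)\to\HH^i(\cT)$ are injective.
\end{Prop}

\pf
Fix $I$ and $\MM=\MM_I$.
Locally $M$ has a frame, compatible with $G$, in which the connection is a sum of blocks
$d+\sum(a_i+N_i)dx_i/x_i$, where the $N_i$ lower $G$.
Consider the product of a frame vector of $G$-degree $k$ with a monomial in the $dx_i$
and the $dx_i/x_i$. Give it the weight $k$ plus the number of factors $dx_i/x_i$ with
$a_i=0$. Let $W_m$ be the $\OO$-span of the elements of weight $\leq m$.
This is the convolution of $G$ with the filtration by kernels of residue maps used in
\cite{T}, so it is globally defined and functorial.
It consists of subcomplexes, because the $N_i$ lower $G$.
We give $\DR_I(\MM)$ the quotient filtration, and do the same for
$\overline{\DR}_I(\MM)$. In each degree $b$ there is a canonical decomposition of
sheaves
\begin{equation}\label{Eq:Split}
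\Gr^W_m\overline{\DR}{}^b_I(\MM)=\bigoplus_k\Gr^W_m\overline{\DR}{}^b_I(\Gr_k^G\MM).
\end{equation}

Let $(B^{\bullet,b},\delta)$ be the complex of global sections of the Godement
resolution of $\overline{\DR}{}_I^b(\MM)$. Define subcomplexes of the double complex
$B$ by d\'ecalage in the first index:
\[ G_pB^{a,b}=\{y\in W_{p-a}B^{a,b}\mid\delta y\in W_{p-a-1}B^{a+1,b}\}. \]
We claim that
\begin{equation}\label{Eq:Opp}
\HH^i\big(F^{p+1}\DR_I(\MM)\big)\oplus H^i(G_pB)\to H^i:=\HH^i(S_I,\RD j_*\MM)
\end{equation}
is bijective for all $i$ and $p$.

Suppose first that $G$ has a single jump. After a shift the jump is at $0$, so that
$\MM$ is unitary and $F$ is the stupid filtration.
The residues identify $\Gr^W_m\DR_I(\MM)[m]$ with the sum, over $|J|=m$, of the parts
$W_0$ of the logarithmic complexes of $M_{I\cup J}$ on $S_{I\cup J}$.
Timmerscheidt \cite{T} proves that such a complex resolves
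$(j_*\MM)|_{S_{I\cup J}}$, that its Hodge spectral sequence degenerates, and that it
defines a pure Hodge structure of weight $i$ on the $i$-th cohomology.
It follows that $W$ is quasi-isomorphic to the canonical filtration, and that
$(\DR_I(\MM),W,F)$ is a cohomological mixed Hodge complex.
(For a real structure, add the conjugate of $\MM$.)
The conjugate Hodge filtration $\bar F$ on $H^i$ comes from the stupid filtration of
$\overline{\DR}_I(\MM)$.

By \cite[III, 8.1.9]{D2}, the spectral sequence of $(B^{\bullet,b},W)$ degenerates at
$E_2$, and $\Gr_m^WH^a(B^{\bullet,b})$ has dimension $h^{m+a,b}(H^{a+b})$.
The d\'ecalage therefore degenerates at $E_1$, and
$H^a(G_pB^{\bullet,b})=W_{p-a}H^a(B^{\bullet,b})$. Summing over $a+b=i$ gives
\[ \dim H^i(G_pB)\leq\sum_{p'\leq p}\sum_bh^{p',b}(H^i)=\dim H^i/F^{p+1}. \]
On the other hand, consider a class in $\bar F^bH^i$ of weight $\leq p+b$.
The inclusion of the subcomplex $W_{p+b-i}$ induces a morphism of mixed Hodge
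structures, which is strict. So the class is represented by a cocycle of $W_{p+b-i}B$
whose components have second index $\geq b$.
Its component of second index $b$ is killed by $\delta$, and hence the cocycle lies in
$G_pB$. These classes and $F^{p+1}$ span $H^i$, as one sees on the graded pieces for the
weight filtration. This proves the claim in the unitary case.

In general consider $0\to G_{k-1}\MM\to G_k\MM\to\Gr^G_k\MM\to0$.
The corresponding sequence of the $W_mB$ is exact, and by \eqref{Eq:Split} that of the
$\Gr^W_mB$ splits compatibly with $\delta$. So $\delta$-cycles in $\Gr^W$ lift, and the
sequence of the $G_pB$ is exact. The claim follows by induction and the five lemma.

All the maps in \eqref{Eq:Opp} are natural at the level of complexes.
The five lemma therefore gives the same bijection for the total complex $\cT$, and the
proposition follows.
\qed

\subsection{The bound for the Kontsevich complex}

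Let $A_N=\CC[t]/(t^N)$, and let $\LL_N$ be the local system of flat sections of the
regular connection $(E\otimes A_N,\nb_0+t\eta)$.

\begin{Prop}\label{Prop:Bound}
For $\alpha\in[0,1)$ we have
$h(K_\alpha\otimes A_N,t\eta)\leq\dim H^\bullet(U,U^-;\LL_N)$.
\end{Prop}

\pf
For $\beta\in\RR$ put
\[ D_\beta=\OL^\bullet\otimes(E_\beta/E_{\beta-\eps}),\qquad
Q_\beta=D_\beta/\theta\wedge D_\beta,\qquad
K'=\ker(\OL^\bullet\otimes E_0\to Q_0). \]
The sheaves $D_\beta$ are killed by $g$, so the operator $\theta\wedge$ is globally
defined on them.
Both $K_\alpha$ and $K'$ contain the subsheaf which equals
$\OL^\bullet\otimes E_{\alpha-1}+\theta\wedge(\OL^\bullet\otimes E_0)$ near $P$ and
$\OL^\bullet\otimes E_0$ elsewhere.
The quotient of $K_\alpha$ by it is a successive extension of the
$\theta\wedge D_\beta\cong Q_\beta[-1]$ with $0<\beta\leq\alpha$.
The quotient of $K'$ by it is a successive extension of the $Q_\beta$ with
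$\alpha-1<\beta<0$. All of this is compatible with $\eta\wedge$. Hence
\begin{equation}\label{Eq:Subadd}
h(K_\alpha\otimes A_N,t\eta)\leq h(K'\otimes A_N,t\eta)+
\sum_{\beta\in(\alpha-1,\alpha]\setminus\{0\}}h(Q_\beta\otimes A_N,t\eta).
\end{equation}

We bound the right side with the complexes of Steenbrink \cite{St}.
Let $J_{\beta,d}$ be the local system on $\{|z|>r\}$ of flat sections of the connection
with matrix $-(\beta+\partial_\sigma)\,dz/z$ on the polynomials of degree $\leq d$ in a
variable $\sigma$. Put $\MM_{\beta,d}=\LL_N\otimes f^*J_{\beta,d}$.
Giving $t^a\sigma^b$ the degree $b-a$ defines a filtration $G$ on it with unitary graded
pieces.

Since $f/\ph\to1$ along $P$, we can locally identify $f^*J_{\beta,d}$ with
$\ph^*J_{\beta,d}$. The Deligne extension of $\MM_{\beta,d}$ then becomes
\[ E_\beta\otimes A_N[\sigma]_{\leq d}\quad\text{with the connection}\quad
\nb_0+t\eta+(\beta+\partial_\sigma)\theta. \]
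Two such identifications differ by $\exp((\beta+\partial_\sigma)\log(g/g'))$, which is
the identity modulo $g$. So if $I$ is a non-empty set of components of $P$, this
description of $\DR_I(\MM_{\beta,d})$ is global.
Let $F^p$ be spanned by the $q$-forms times $t^a\sigma^b$ with $q+b-a\geq p$.
Define $G$ and $F$ on $\DR_\emptyset(\LL_N)$ in the same way, with $b=0$.

Let $\cT_\beta$ be the direct limit over $d$ of the total complexes of the
$\DR_I(\MM_{\beta,d})$ with $I\neq\emptyset$.
Let $\cT'$ be the cone of $\DR_\emptyset(\LL_N)\to\cT_0$.
By Prop.\ref{Prop:Strict} and passage to the limit, the hypercohomology of each $F^p$
injects in both cases. Therefore
\begin{equation}\label{Eq:GrF}
h(\Gr_F\cT_\beta)\leq h(\cT_\beta),\qquad h(\Gr_F\cT')\leq h(\cT').
\end{equation}

We compute the left sides. Locally $(E,\nb_0)$ is a sum of connections of rank one.
For each of them, $E_\beta/E_{\beta-\eps}$ is an invertible sheaf on the union of those
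components of $P$ along which $\nb_0+\beta\theta$ has residue zero.
The Mayer--Vietoris resolution thus shows that $\Gr_F\cT_\beta$ is quasi-isomorphic to
$(D_\beta\otimes A_N[\sigma],\,t\eta+\theta\partial_\sigma)$.
Setting $\sigma=0$ maps this complex to $(Q_\beta\otimes A_N,t\eta)$.
This map is a quasi-isomorphism: filter by the powers of $t$, and use that locally
$D_\beta\cong Q_\beta\oplus\theta Q_\beta$ and that $\partial_\sigma$ is onto with kernel
the constants. It follows also that $\Gr_F\cT'$ is quasi-isomorphic to
$(K'\otimes A_N,t\eta)[1]$. So the left sides of \eqref{Eq:GrF} are the terms on the
right of \eqref{Eq:Subadd}.

We compute the right sides. By Mayer--Vietoris and proper base change,
$\HH^k(\cT_\beta)$ is the limit of the hypercohomology of $\cG\otimes J_{\beta,d}$ on the
circle at infinity, where $\cG=\RD\wt f_*\LL_N$.
Let $T$ be the monodromy on $H=H^\bullet(U^-,\LL_N)$, for the loop along which $1/z$
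turns positively, and let $H_\beta$ be its generalized eigenspace for
$\exp(2\pi\sqrt{-1}\beta)$. The operator
\[ T\exp\big(-2\pi\sqrt{-1}(\beta+\partial_\sigma)\big)-1\quad\text{on }H[\sigma] \]
is onto, and $\sigma\mapsto0$ identifies its kernel with $H_\beta$.
Hence $\HH^\bullet(\cT_\beta)=H_\beta$, and $H^\bullet(U,\LL_N)\to H_0$ is the
restriction map.
The numbers in $(\alpha-1,\alpha]$ are distinct modulo $\ZZ$, and $0$ is one of them.
The long exact sequence of the pair $(U,U^-)$ now gives
\[ h(\cT')+\sum_{\beta\in(\alpha-1,\alpha]\setminus\{0\}}h(\cT_\beta)
\leq\dim H^\bullet(U,U^-;\LL_N). \]
Together with \eqref{Eq:Subadd} and \eqref{Eq:GrF}, this completes the proof.
\qed

\section{The spectral sequence}\label{Sect:Deg}

\subsection{The degeneration}

\begin{Prop}\label{Prop:Const}
For all $k$ and $N$, the dimension of
$\HH^k\big(X,(K_\alpha\otimes A_N,u\nb_0+v\om+t\eta)\big)$ is independent of
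$(u,v)\in\CC^2$.
\end{Prop}

\pf
These spaces are the cohomology of the fibers of a perfect complex over $\CC[u,v]$, so
their dimensions are upper semicontinuous. It suffices to show that their sum
$h_N(u,v)$ over $k$ is constant.
Rescaling $t$ and the differential gives $h_N(cu,cv)=h_N(u,v)$ for $c\neq0$.
Hence $h_N(u,v)\leq h_N(0,0)$.

Let $v>0$. The compactification $X$ is good for the connection $\nb_0+v\om+t\eta$ on
$E\otimes A_N$, whose lattices are the $E_\mu\otimes A_N$.
By Prop.\ref{Prop:Qis} and the proof of Lemma \ref{Lemma:Kont}, the complex
$K_\alpha\otimes A_N$ computes its de Rham cohomology.
Applying in turn Lemma \ref{Lemma:Betti}, Prop.\ref{Prop:Flow} and
Prop.\ref{Prop:Bound}, we find
\[ h_N(1,v)=\dim H^\bullet(U,U^-;\LL_N\otimes\Lambda_v)
=\dim H^\bullet(U,U^-;\LL_N)\geq h_N(0,0). \]
So the Zariski closed cone $\{h_N\geq h_N(0,0)\}$ contains infinitely many lines, and it
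is all of $\CC^2$.
\qed

\begin{Thm}\label{Thm:Structure}
Let $\nb=\nb_0+\om+\eta$ be a twisted unitary connection, for instance any connection of
rank one. For $\alpha\in[0,1)$ and all $u,v\in\CC$ there is an isomorphism
\[ \RD\Gamma\big(X,(K_\alpha,u\nb_0+v\om+\eta)\big)\cong
\RD\Gamma\big(X,(K_\alpha,\eta)\big) \]
in the filtered derived category of vector spaces, both sides having the stupid
filtration. In particular the spectral sequence \eqref{Eq:SS} is isomorphic to that of
$(K_\alpha,\eta\wedge)$.
\end{Thm}

\pf
Let $A=\CC[u,v,t]$, with variables of degree one, and place $K_\alpha^p$ in internal
degree $-p$. Represent
$\RD\Gamma(X,(K_\alpha\otimes A,u\nb_0+v\om+t\eta))$ by a finite complex $\mathcal M$ of
graded free $A$-modules of finite rank. Put $\mathcal M_0=\mathcal M/(u,v)$.
By Prop.\ref{Prop:Const} the differentials of $\mathcal M/t^N$ have constant rank over
$\CC[u,v]$. Hence
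\[ H^\bullet(\mathcal M/t^N)\to H^\bullet(\mathcal M_0/t^N) \]
is onto. In a fixed internal degree we have $\mathcal M=\mathcal M/t^N$ for large $N$,
so $H^\bullet(\mathcal M)\to H^\bullet(\mathcal M_0)$ is onto as well.

As a graded complex over $\CC[t]$, $\mathcal M_0$ is quasi-isomorphic to a direct sum of
shifts of $\CC[t]$ and of complexes $[\CC[t]\xrightarrow{t^N}\CC[t]]$.
A morphism to $\mathcal M$ from the extension to $A$ of such a summand is a homogeneous
cohomology class of $\mathcal M$, respectively of $\mathcal M/t^N$.
By the surjectivity, the inclusions of the summands lift to a morphism
\[ \mathcal M_0\otimes_{\CC[t]}A\to\mathcal M. \]
It is a quasi-isomorphism modulo $(u,v)$, hence a quasi-isomorphism by the graded
Nakayama lemma.
Now fix $u_0,v_0\in\CC$ and substitute $u=u_0t$, $v=v_0t$.
The two sides become the Rees complexes of the two filtered complexes in the statement,
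for the parameters $u_0,v_0$.
\qed

\begin{Thm}\label{Thm:Deg}
Let $\nb=\nb_0+\om+\eta$ be a twisted unitary connection.
\begin{enumerate}
\item If $\nb$ has unitary monodromy, then $\HH^k(X,F^\lam(\nb))\to\HdR^k(U,\nb)$ is
injective for all $k$ and all $\lam\in\RR$.
\item In general $\dim\HdR^k(U,\nb)\leq\dim\HdR^k(U,\nb_0+\om)$. The maps above are all
injective if and only if equality holds for every $k$.
\end{enumerate}
\end{Thm}

\pf
By Thm.\ref{Thm:Indep} we may use the compactification of \S\ref{Sect:Twist}.
If the monodromy is unitary then $\eta=0$ by Lemma \ref{Lemma:Normal}.
So \eqref{Eq:SS} degenerates by Thm.\ref{Thm:Structure}, which proves the first part.
In general $K_\alpha$ does not depend on $\eta$, so the first part gives
\[ \sum_{p+q=k}\dim H^q(X,K^p_\alpha)=\dim\HdR^k(U,\nb_0+\om) \]
for every $\alpha$. Comparing with the abutment of \eqref{Eq:SS} proves the second part.
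\qed

\begin{Cor}
For every twisted unitary connection,
\[ \dim\HdR^k(U,\nb)=
\dim\HH^k\big(X\setminus P,(\OL^\bullet\otimes E_0,(\om+\eta)\wedge)\big), \]
where the right side is algebraic hypercohomology.
\end{Cor}

\pf
Compare $(u,v)=(1,1)$ and $(0,1)$ in Thm.\ref{Thm:Structure}.
The Koszul arguments of Lemma \ref{Lemma:Kont} and Prop.\ref{Prop:Qis} show that
$K_0\subset\OL^\bullet\otimes E_0(*P)$ is a quasi-isomorphism for the differential
$(\om+\eta)\wedge$.
\qed

Degeneration can also be forced by the geometry of $U$, with no condition on the
periods.

\begin{Cor}
Suppose that the Albanese variety of $X$ is simple. Let $\nb_0$ be regular with unitary
monodromy, and let $\gamma$ be a closed form on $U$ with zero residues which is not the
sum of an exact form and a holomorphic form on $X$.
Then the spectral sequence of $\nb_0+\gamma$ degenerates at $E_1$.
\end{Cor}

\pf
We have $\gamma=\om+\eta$, with $\eta$ holomorphic on $X$ and $[\om]\neq0$.
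The kernel of $H^1(X,\QQ)\to H^1(Z,\QQ)$ is a Hodge substructure whose complexification
contains $[\om]$, so it is everything. Hence the local system of $d+\eta$ is trivial on
$Z$. By Lemma \ref{Lemma:Betti} and Prop.\ref{Prop:Flow}, equality holds in the second
part of Thm.\ref{Thm:Deg}.
\qed

\subsection{Examples}

\head{Connections with no potential}
Let $U$ be the complement of an ample divisor $D$ in an abelian variety.
Let $\vartheta$ be a theta function for $D$ and $\partial\neq0$ an invariant vector
field. The closed form $d(\partial\log\vartheta)$ descends to $U$ and has zero residues.
Adding a suitable invariant form, we obtain a form $\om$ with imaginary periods, and
Thm.\ref{Thm:Deg} gives degeneration for $d+\om$.
The $(0,1)$-component of $[\om]$ is a non-zero multiple of the contraction of $c_1(D)$
with $\partial$, which does not vanish. So $d+\om$ is not an exponential twist of a
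regular connection.

\head{Non-unitary monodromy}
Let $U$ be the product of $\mathbb A^1$ and an elliptic curve, let $\om=d(x^2)$, and let
$\eta\neq0$ be an invariant form on the curve.
By the K\"unneth formula, the cohomology of $d+\om$ has total dimension $4$ and that of
$d+\om+\eta$ vanishes. So the spectral sequence of $d+\om+\eta$ does not degenerate at
$E_1$.

\head{Rank two}
On $U=\mathbb A^1$ let $\nb\be_1=d(x^2)\,\be_1$ and $\nb\be_2=dx\,\be_1$.
The monodromy is trivial.
This connection is an extension of $(\OO,d)$ by $(\OO,d+d(x^2))$, and the connecting map
sends $1$ to the generator $dx$ of $\HdR^1(U,d+d(x^2))$. Hence $\HdR(U,\nb)=0$.
At infinity $\be_1$ spans a block with $a=0$ and $s=2$. So $dx\,\be_1$ is a non-zero
element of $H^0(\mathbb P^1,\OL^1\otimes E_{1/2})=\HH^1(F^{1/2}(\nb))$, and
\eqref{Eq:Image} is not injective.

\begin{thebibliography}{99}

\bibitem{AKMW} D.~Abramovich, K.~Karu, K.~Matsuki and J.~W{\l}odarczyk,
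Torification and factorization of birational maps.
\textit{J. Amer. Math. Soc.} 15 (2002), 531--572.

\bibitem{A} D.~Arapura, Geometry of cohomology support loci for local systems I.
\textit{J. Algebraic Geom.} 6 (1997), 563--597.

\bibitem{D1} P.~Deligne,
\textit{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}.
Lecture Notes in Math. 163, Springer, 1970.

\bibitem{D2} P.~Deligne, Th\'eorie de Hodge II, III.
\textit{Publ. Math. IH\'ES} 40 (1971), 5--57; 44 (1974), 5--77.

\bibitem{DMR} P.~Deligne, B.~Malgrange and J.-P.~Ramis,
\textit{Singularit\'es irr\'eguli\`eres. Correspondance et documents}.
Documents Math\'ematiques 5, Soc. Math. France, 2007.

\bibitem{ES} H.~Esnault and C.~Sabbah, Good lattices of algebraic connections.
\textit{Doc. Math.} 24 (2019); arXiv:1812.06278.

\bibitem{ESY} H.~Esnault, C.~Sabbah and J.-D.~Yu,
$E_1$-degeneration of the irregular Hodge filtration (with an appendix by M.~Saito).
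\textit{J. reine angew. Math.} 729 (2017), 171--227.

\bibitem{GL} M.~Green and R.~Lazarsfeld,
Higher obstructions to deforming cohomology groups of line bundles.
\textit{J. Amer. Math. Soc.} 4 (1991), 87--103.

\bibitem{H} M.~Hien, Periods for flat algebraic connections.
\textit{Invent. Math.} 178 (2009), 1--22; arXiv:0803.3463.

\bibitem{KKP} L.~Katzarkov, M.~Kontsevich and T.~Pantev,
Bogomolov--Tian--Todorov theorems for Landau--Ginzburg models.
\textit{J. Differential Geom.} 105 (2017), 55--117.

\bibitem{K} K.~Kedlaya,
Good formal structures for flat meromorphic connections, II: excellent schemes.
\textit{J. Amer. Math. Soc.} 24 (2011), 183--229.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman,
Holomorphic Floer theory I: exponential integrals in finite and infinite dimensions.
arXiv:2402.07343.

\bibitem{M1} T.~Mochizuki,
\textit{Wild harmonic bundles and wild pure twistor $D$-modules}.
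Ast\'erisque 340 (2011).

\bibitem{M2} T.~Mochizuki, A twistor approach to the Kontsevich complexes.
\textit{Manuscripta Math.} 157 (2018).

\bibitem{M3} T.~Mochizuki, A generalization of Barannikov--Kontsevich theorem.
arXiv:2508.18690.

\bibitem{QZ} Y.~Qin and D.~Zhang, Classical and irregular Hodge numbers.
arXiv:2603.06040.

\bibitem{S1} C.~Sabbah, On a twisted de Rham complex.
\textit{Tohoku Math. J.} 51 (1999), 125--140.

\bibitem{S2} C.~Sabbah, \textit{Irregular Hodge theory}
(with the collaboration of J.-D.~Yu). M\'em. Soc. Math. France 156 (2018).

\bibitem{SY} C.~Sabbah and J.-D.~Yu,
On the irregular Hodge filtration of exponentially twisted mixed Hodge modules.
\textit{Forum Math. Sigma} 3 (2015), e9.

\bibitem{St} J.~Steenbrink, Limits of Hodge structures.
\textit{Invent. Math.} 31 (1976), 229--257.

\bibitem{T} K.~Timmerscheidt, Mixed Hodge theory for unitary local systems.
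\textit{J. reine angew. Math.} 379 (1987), 152--171.

\bibitem{W1} H.~Wang,
Compactification independence of the irregular Hodge filtration on Deligne--Mumford
stacks. arXiv:2608.06234.

\bibitem{W2} H.~Wang,
$E_1$-degeneration for irregular Hodge filtrations on Deligne--Mumford stacks.
arXiv:2608.08539.

\bibitem{Y} J.-D.~Yu, Irregular Hodge filtration on twisted de Rham cohomology.
\textit{Manuscripta Math.} 144 (2014), 99--133; arXiv:1203.2338.

\end{thebibliography}

\end{document}
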